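\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\wt}{\widetilde}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\T}{{\cal T}}
\renewcommand{\Re}{\,{\rm Re}\,}
\renewcommand{\Im}{\,{\rm Im}\,}

\begin{document}
\title{Supersymmetry versus the leptonic $W$ width:\\ an exact one-loop inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the superpartner correction to the relation among $\Gamma(W\to l\nu)$, $G_F$ and $m_W$ in the Minimal Supersymmetric Standard Model with $R$-parity. We find that the sum of all one-loop oblique, vertex and box corrections lowers the width, provided that the left-handed selectron and smuon are degenerate and that they and the charginos are heavier than 99~GeV. The proof uses no expansion in $m_W/m_{\rm SUSY}$. It allows arbitrary complex gaugino and higgsino masses and arbitrary squark and stau mixing. We give an explicit lower bound on the size of the shift. The effect of a light chargino on this observable therefore cannot be cancelled by light sfermions or by non-oblique corrections.
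\end{abstract}

\section{Charged-current observables in the MSSM}

The $Z$-pole data and the $W$ mass test the Minimal Supersymmetric Standard Model (MSSM) through its loop corrections. A numerical study~\cite{Cho,CH} found that a chargino near 100~GeV lowers the $\chi^2$ of the fit by about one unit. The cause is a negative contribution to the parameter $R$, which measures how the $Z$-propagator correction changes between $q^2=0$ and $m_Z^2$. The doublet sfermions had to be decoupled, because light ones work against the chargino. Ref.~\cite{MTW} confirmed the result for heavy scalars, and Ref.~\cite{MSS} showed that the preference disappears when LEP2 cross sections are added. The fit was updated, with the $W$ width included, in Ref.~\cite{CHMN}. Recent work gives the reach of future $Z$ factories for selected spectra~\cite{future} and the complete one-loop matching at dimension six~\cite{Kraml}. These results are numerical, omit the non-oblique graphs, or assume heavy superpartners. We prove an inequality which has none of these limitations, for the charged-current counterpart of $R$.

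For $l=e,\mu$ we write
\begin{equation}
\Gamma(W\to l\nu)=\frac{G_Fm_W^3}{6\sqrt2\,\pi}\,(1+\delta_{\rm SM}-D),
\qquad
D=-\delta_W-2\delta_V+\Delta\bar\delta_G ,
\label{eq:def}
\end{equation}
where $G_F$ and $m_W$ are the measured values and $D$ collects all one-loop graphs with superpartners. Here $\delta_V$ is the on-shell $Wl\nu$ vertex correction, and $\Delta\bar\delta_G$ is the vertex and box correction to muon decay~\cite{CH}. The oblique term
\begin{equation}
\delta_W=\Pi'_{WW}(m_W^2)-\frac{\Pi_{WW}(m_W^2)-\Pi_{WW}(0)}{m_W^2}
\end{equation}
is the analogue of $R$ for the $W$ boson. It is independent of $S$, $T$ and $U$~\cite{MBL,RWT}.

The sign $\delta_W<0$ follows from spectral positivity, as is known for its heavy-mass limit~\cite{CCMS}. The other two terms are of the same order as $\delta_W$ when the sleptons are light. They have been evaluated numerically as part of charged-current amplitudes~\cite{CH,BDKM}. Forward sum rules for weak four-fermion amplitudes are also well known~\cite{DOZ,sumrules}, and we shall use one. It involves a difference of two absorptive parts, so it does not fix the sign by itself. To our knowledge the sign of $D$ for light superpartners has not been established before.

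We put $w=m_W^2$ and $t=\tan\theta_W$, with $t^2\le0.3$, and assume the following.
\begin{itemize}
\item[(a)] $R$-parity and the electron and muon numbers are conserved. The electron and muon Yukawa couplings are neglected, together with the left-right mixing of their sleptons.
\item[(b)] The $\wt e_L$ and $\wt\mu_L$ doublets are degenerate, with masses $m_{\wt l}$ and $m_{\wt\nu}$, and $\tan\beta\ge1$.
\item[(c)] The chargino masses $m_1\le m_2$ and the slepton mass obey $m_1^2,\,m_{\wt l}^2\ge\frac32w$, for which 99~GeV is enough. The $W$ cannot decay into squarks or third-generation sleptons.
\end{itemize}
The complex parameters $M_1$, $M_2$, $\mu$ and the squark and stau mass matrices are otherwise free. In particular the lightest neutralino may be massless. Our result is
\begin{equation}
D\ \ge\ \kappa\left[\frac{3}{20\,m_Q^2}+\frac{1}{60\,m_T^2}+\frac{1}{250\,m_L^2}
+\left(\sqrt{d_0}-\frac{6}{5\,m_L}\right)_{\!+}^{2}\right]>0,
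\qquad \kappa=\frac{g^2w}{16\pi^2},
\label{eq:main}
\end{equation}
where $(z)_+=\max(z,0)$ and $m_L^2=m_{\wt\nu}m_{\wt l}$. The quantity $m_Q^2$ is the mean of the six diagonal left-left entries of the squark mass-squared matrices, and $m_T^2$ is the same mean for the $(\wt\nu_\tau,\wt\tau)$ doublet. The chargino/neutralino contribution to $-\delta_W$ is $\kappa d_0$, and it satisfies
\begin{equation}
d_0\ \ge\ \frac{2}{15}\left(\frac{1}{\hat m_1^2}+\frac{2}{\hat m_2^2}\right),
\qquad
\hat m_i^2=\left(m_i+\frac{m_Z}{2}\right)^2+m_Z^2 .
\label{eq:d0}
\end{equation}

\section{Superpartner corrections in the MSSM}

\paragraph{The sum rule.}
Let $\M(s)$ be the forward amplitude for $\nu_e(p_1)e^+(p_2)\to\nu_\mu(p_1)\mu^+(p_2)$, including the tree graph and the superpartner loops. At tree level $\M=g^2s/(w-s)$. The crossed amplitude $\M_\times(s)=\M(-s)$ describes $\nu_e(p_1)\mu^-(p_2)\to\nu_\mu(p_1)e^-(p_2)$.

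The function $\M/s$ equals $4\sqrt2\,G_F$ at $s=0$. Near $s=w$ it behaves as $(48\pi\Gamma/m_W)/(w-s)$, with $\Gamma$ the width in Eq.~(\ref{eq:def}). Its only other singularities are the pair-production cuts, since massless external leptons give no anomalous thresholds. It vanishes at large $|s|$. Indeed, the self-energy and vertex graphs multiply the tree amplitude by logarithms, and the boxes, which exchange only scalars in the momentum-transfer channel, grow at most as $\ln^2s$. Cauchy's theorem therefore gives
\begin{equation}
\frac{g^2}{w}\,D=4\sqrt2\,G_F-\frac{48\pi\Gamma}{m_W^3}
=\frac1\pi\int\frac{ds}{s^2}\,\bigl[\Im\M(s)-\Im\M_\times(s)\bigr].
\end{equation}

Consider an intermediate pair with squared masses $a$ and $b$, where the first particle has momentum $k$. Put $x=-(p_1-k)^2$ and $y=-(p_2-k)^2$. Then $s=x+y+a+b$, and the physical region is $x>0$, $xy\ge ab$. Let $g^4A$ be the spin-summed product of the tree amplitude from the initial state to the pair and the conjugate tree amplitude from the final state to the pair. Define $A_\times$ in the same way for the crossed channel. Unitarity gives $\Im\M=(g^4/16\pi s)\sum\int dx\,A$, so that
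\begin{equation}
\frac{D}{\kappa}=\sum_{\rm pairs}\iint dx\,dy\,\frac{A-A_\times}{s^3}
=d_Q+d_T+d_L+d_\chi+d_\times .
\label{eq:sum}
\end{equation}
The first four terms come from squarks, third-generation sleptons, $e$- and $\mu$-type sleptons, and chargino-neutralino pairs in the direct channel. The last comes from $\wt\nu_e\wt\mu$ and $\wt e\,\wt\nu_\mu$ in the crossed channel. Assumption (a) allows no other pairs.

With $\Pi(x)=(x+a)(x+b)$ we have $xy-ab=xs-\Pi$. At fixed $x$ the variable $s$ starts at $\Pi/x$, and hence
\begin{equation}
\int\frac{dy}{s^n}=\frac{x^{n-1}}{(n-1)\,\Pi^{n-1}},
\qquad
\int dy\,\frac{xy-ab}{s^n}=\frac{x^{n-1}}{(n-1)(n-2)\,\Pi^{n-2}} .
\label{eq:y}
\end{equation}
We shall often use
\begin{equation}
(x+\sqrt{ab})^2\le\Pi(x)\le(x+\bar m^2)^2,\qquad \bar m^2=\frac{a+b}{2}.
\label{eq:Pi}
\end{equation}

\paragraph{Squarks and staus.}
These pairs are produced only by $W$ exchange. For a doublet pair the amplitude is $g^2\,\bar v\,k\!\!\!/P_Lu/(s-w)$, and $|\bar v\,k\!\!\!/P_Lu|^2=xy-ab$. Its contribution to Eq.~(\ref{eq:sum}) is
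\begin{equation}
\iint dx\,dy\,\frac{xy-ab}{s^3(s-w)^2}\ \ge\ \frac1{12}\int_0^\infty dx\,\frac{x^4}{\Pi^3}\ \ge\ \frac{1}{60\,\bar m^2}.
\label{eq:scalar}
\end{equation}
For mixed squarks each pair has a weight $|V_{ij}|^2$ per colour, where $V$ is the mixing matrix in the $W$ coupling. The weights add up to 3, and the weighted mean of $\bar m^2$ is $m_Q^2$. Convexity of $1/\bar m^2$, and the same argument for the staus, give
\begin{equation}
d_Q\ge\frac{3}{20\,m_Q^2},\qquad d_T\ge\frac1{60\,m_T^2}.
\label{eq:QT}
\end{equation}

\paragraph{Selectrons and smuons.}
In two-component notation the gaugino couplings are
\begin{equation}
{\cal L}=-\frac{g}{\sqrt2}\,\wt\nu^*\nu\,(\wt W^0-t\wt B)+\frac{g}{\sqrt2}\,\wt l^{\,*}l\,(\wt W^0+t\wt B)
-g\,\wt\nu^*l\,\wt W^+-g\,\wt l^{\,*}\nu\,\wt W^-+{\rm h.c.}
\label{eq:L}
\end{equation}
The chargino mass matrix is
\begin{equation}
X=\begin{pmatrix}M_2&\sqrt2\,m_W\sin\beta\\ \sqrt2\,m_W\cos\beta&\mu\end{pmatrix}.
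\end{equation}
With $h_u=-\wt H_u^0$ and $h_d=\wt H_d^0$, the neutralino mass matrix $M$ corresponds to
\begin{equation}
-{\cal L}=\tfrac12M_2\wt W^0\wt W^0+\tfrac12M_1\wt B\wt B+\mu\,h_uh_d
+m_W(\wt W^0-t\wt B)(h_u\sin\beta+h_d\cos\beta)+{\rm h.c.}
\end{equation}
The two parts of the neutralino propagator are $K(x)=(x+M^\dagger M)^{-1}$ and $\N(x)=KM^\dagger$. We denote their diagonal wino and bino entries by $K_W,K_B,\N_W,\N_B$. Then
\begin{equation}
K_B\le\frac1x,\qquad |\N_B|\le\frac1{2\sqrt x},\qquad
K_W\ge\frac{1}{x+|M_2|^2+w}\ge\frac1{x+m_2^2}.
\label{eq:K}
\end{equation}
The first two are operator-norm bounds. The third is Jensen's inequality, combined with the fact that $|M_2|^2+w$ is the mean of $(X^\dagger X)_{11}$ and $(XX^\dagger)_{11}$.

From now on $a=m_{\wt\nu}^2$ and $b=m_{\wt l}^2$. Since $b-a=w|\cos2\beta|$, assumption (c) gives $a\ge w/2$ and $b/a\le3$. Therefore
\begin{equation}
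m_L^2\ge\frac{\sqrt3}{2}\,w,\qquad \bar m^2\le\frac2{\sqrt3}\,m_L^2 .
\label{eq:mL}
\end{equation}

When the lepton and slepton flavours agree, neutralino exchange is added to $W$ exchange, and the production amplitude becomes
\begin{equation}
g^2\,\bar v\,k\!\!\!/P_Lu\left[\frac1{s-w}+\frac12\bigl(K_W-t^2K_B+t(K_{BW}-K_{WB})\bigr)(x)\right].
\end{equation}
The mixed entries give an imaginary term, which cancels between the two flavours. Their sum is
\begin{equation}
A=(xy-ab)\left[\frac{2}{(s-w)^2}+\frac{K_W(x)-t^2K_B(x)}{s-w}\right].
\label{eq:AL}
\end{equation}

We first replace $K_B$ by $1/x$, and then show that setting $w=0$ lowers the integral. This is clear for the $K_W$ term. The other two terms decrease by
\begin{equation}
(xy-ab)\,\frac{w}{s(s-w)}\left[\frac2{s-w}+\frac2s-\frac{t^2}{x}\right]
\ \ge\ (xy-ab)\,\frac{w}{s(s-w)}\left[\frac4s-\frac{t^2}{x}\right].
\label{eq:w0}
\end{equation}
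At fixed $s$ write $x=x_-+v(x_+-x_-)$, where $0\le v\le1$ and $x_\pm$ are the end points. Then $xy-ab\propto v(1-v)$ and $x\ge vx_+$, so the weighted mean of $1/x$ is at most $3/x_+$. Also $x_+\ge(s-a-b)/2$ and $s\ge a+b+2m_L^2$, which give $s/x_+\le2+2\bar m^2/m_L^2<4.31$. Because $3t^2\times4.31<4$, the integral of Eq.~(\ref{eq:w0}) over $x$ is positive.

Equations (\ref{eq:y}) and (\ref{eq:K}) now give
\begin{align}
d_L&\ge\frac16\int_0^\infty dx\left[\frac{x^4}{\Pi^3}-t^2\frac{x^2}{\Pi^2}+\frac{x^3}{\Pi^2(x+m_2^2)}\right]\nonumber\\
&\ge\frac1{30\,\bar m^2}-\frac{t^2}{18\,m_L^2}+\frac{1}{24(\bar m^2+m_2^2)}
\ \ge\ \frac{\sqrt3-1}{60\,m_L^2}+\frac{0.036}{m_L^2+m_2^2}.
\label{eq:dL}
\end{align}
In the second step we used Eq.~(\ref{eq:Pi}) and $x+m_2^2\le(x+\bar m^2)(\bar m^2+m_2^2)/\bar m^2$. The third step uses Eq.~(\ref{eq:mL}).

\paragraph{Higgs bosons.}
The extra Higgs bosons are not included in $D$. In the alignment limit they enter only through the pairs $H^\pm H$ and $H^\pm A$, which are positive terms of the form (\ref{eq:scalar}). They then lower the width further.

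\paragraph{Charginos and neutralinos.}
By assumption (b), the amplitudes for $\nu_ee^+\to\wt\chi_i^+\wt\chi_j^0$ and $\nu_\mu\mu^+\to\wt\chi_i^+\wt\chi_j^0$ are equal. The self-energy, vertex and box cuts thus combine into a perfect square,
\begin{equation}
d_\chi=\|F_W+F_{\wt l}+F_{\wt\nu}\|^2,\qquad
\|F\|^2=\sum_{i,j,\,{\rm spins}}\iint dx\,dy\,\frac{|F|^2}{s^3}.
\label{eq:square}
\end{equation}
Here $g^2F_W$, $g^2F_{\wt l}$ and $g^2F_{\wt\nu}$ are the three exchange amplitudes, and $\|F_W\|^2=d_0$.

For $\wt l$ exchange, Eq.~(\ref{eq:L}) gives $\sum_{\rm spins}|F_{\wt l}|^2=\frac12p_{ij}\Pi_{ij}(x)/(x+b)^2$. In this formula $\Pi_{ij}=(x+m_i^2)(x+m_{\wt\chi_j^0}^2)$, and $p_{ij}$ is the squared $\wt W^-$ component of the chargino times the squared $\wt W^0+t\wt B$ component of the neutralino. Since $\sum p_{ij}=1+t^2$,
\begin{equation}
\|F_{\wt l}\|^2=\frac14\sum_{i,j}p_{ij}\int_0^\infty\frac{x^2\,dx}{\Pi_{ij}\,(x+b)^2}\ \le\ \frac{1+t^2}{4b}.
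\end{equation}
In the same way $\|F_{\wt\nu}\|^2\le(1+t^2)/4a$. By Eq.~(\ref{eq:mL}) the two norms add up to less than $6/(5m_L)$. The triangle inequality yields
\begin{equation}
d_\chi\ge\left(\sqrt{d_0}-\frac{6}{5\,m_L}\right)_{\!+}^2 .
\label{eq:dchi}
\end{equation}

To bound $d_0$ we use the Hermitian matrices
\[
H_+=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},\qquad
H_0=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},
\]
whose eigenvalues are the masses with both signs. We group the fields into two-component blocks. The charged blocks are $W=(\wt W^+,\wt W^{-\dagger})$ and $C=(\wt H_u^+,\wt H_d^{-\dagger})$. The neutral ones are $W=(\wt W^0,\wt W^{0\dagger})$, $B=(\wt B,\wt B^\dagger)$, $N=(h_u,h_d^\dagger)$ and $\bar N=(h_d,h_u^\dagger)$. Define
\begin{equation}
\Sigma(z)=\begin{pmatrix}0&z^*\\z&0\end{pmatrix},\qquad
u=\begin{pmatrix}0&\cos\beta\\ \sin\beta&0\end{pmatrix}.
\end{equation}
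The diagonal blocks are $\Sigma(M_2)$, $\Sigma(M_1)$ and $\Sigma(\mu)$. The mixing blocks are
\begin{equation}
(H_+)_{WC}=\sqrt2\,m_Wu,\qquad (H_0)_{WN}=m_Wu,\qquad (H_0)_{W\bar N}=m_Wu^T,
\label{eq:blocks}
\end{equation}
and the blocks $(H_0)_{BN}$, $(H_0)_{B\bar N}$ are $-t$ times the last two.

The $W$ boson couples through the map $\T$ which sends $(\psi_W,\psi_C)$ to the neutral vector with $W$ component $\psi_W$ and $N$ component $\psi_C/\sqrt2$. Let $\psi_i$ be the unit eigenvector of $H_+$ with eigenvalue $m_i$. Let $\tau_{ij}$ be the component of $\T\psi_i$ along the eigenvector of $H_0$ with eigenvalue $\lambda_j$, and put $m_\pm=m_i\pm\lambda_j$. The two signs of $\lambda_j$ correspond to the vector and axial couplings. The standard spectral function of a fermion pair gives
\begin{equation}
d_0=\sum_{i,j}|\tau_{ij}|^2\int\frac{ds\,\varrho(s)}{(s-w)^2},\qquad
\varrho=\frac43\left(1-\frac{m_+^2}{s}\right)^{1/2}\left(1-\frac{m_-^2}{s}\right)^{3/2}\left(1+\frac{m_+^2}{2s}\right).
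\end{equation}
For $s\ge L\equiv m_+^2+3m_-^2$, the product of the first two brackets, with their powers, is at least $(1-L/s)^{1/2}$. Hence
\begin{equation}
\int\frac{ds\,\varrho}{(s-w)^2}\ \ge\ \frac{8}{45}\,\frac{5L+m_+^2}{L^2}\ \ge\ \frac{16}{15}\,\frac1{m_+^2+4m_-^2}.
\label{eq:k1}
\end{equation}

By Eq.~(\ref{eq:blocks}), the $W,B,N,\bar N$ components of $(H_0\T-\T H_+)\psi$ are
\[
-\frac{m_W}{\sqrt2}\,u\psi_C,\qquad -\frac{t\,m_W}{\sqrt2}\,u\psi_C,\qquad 0,\qquad m_Wu\psi_W .
\]
The norm of this vector is at most $m_Z\|\T\psi\|$. The mean of $m_-^2$ with weights $|\tau_{ij}|^2$ at fixed $i$ is therefore at most $m_Z^2$. It follows that the mean of $m_+^2+4m_-^2=4m_i^2-4m_im_-+5m_-^2$ is at most $4\hat m_i^2$. Jensen's inequality gives $d_0\ge\frac4{15}\sum_i\|\T\psi_i\|^2/\hat m_i^2$. Each of the two weights $\|\T\psi_i\|^2$ is at least $\frac12$, and their sum is $\frac32$. This proves Eq.~(\ref{eq:d0}).

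\paragraph{The crossed channel.}
The remaining term arises from the boxes with two gaugino mass insertions. Up to a common phase, Eq.~(\ref{eq:L}) gives the amplitude $-\frac12g^2\sqrt s\,n(x)$ for $\nu_e\mu^-\to\wt\nu_e\wt\mu$, and $g^2\sqrt s\,c(y)$ for $\nu_\mu e^-\to\wt\nu_e\wt\mu$, where
\begin{equation}
n=\N_W-t^2\N_B,\qquad
c(x)=\bigl[(x+X^\dagger X)^{-1}X^\dagger\bigr]_{11}=\frac{M_2^*\,(x+\omega)}{\Delta(x)},
\end{equation}
\[
\Delta(x)=(x+m_1^2)(x+m_2^2),\qquad \omega=\frac{\mu\,(\det X)^*}{M_2^*}.
\]
The wino-bino entries cancel in $n$ because $\N$ is symmetric. We see below that (c) implies $M_2\mu\ne0$. The pair $\wt e\,\wt\nu_\mu$ supplies the complex conjugate product, so
\begin{equation}
d_\times=\iint\frac{dx\,dy}{s^2}\,\Re\bigl[n(x)\,c(y)^*\bigr].
\label{eq:dx}
\end{equation}
This term can be negative. We bound it in three steps.

The first step compares $n$ with $c$. For $\zeta=i\sqrt x$, the off-diagonal chirality entries of $(H_0-\zeta)^{-1}$ are $\N$ and $\N^\dagger$. Let $R_W$ and $R_B$ be the $W$ and $B$ blocks of this resolvent. After elimination of $N$ and $\bar N$, its gaugino part is the inverse of
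\begin{equation}
\begin{pmatrix}\Sigma(M_2)-\zeta-wG&twG\\ twG&\Sigma(M_1)-\zeta-t^2wG\end{pmatrix},
\qquad G=\frac{\zeta+\sin2\beta\,\Sigma(\mu^*)}{x+|\mu|^2}.
\end{equation}
Block inversion gives
\begin{equation}
R_W=R_0+t^2w^2R_0\,G\,R_B\,G\,R_0,\qquad R_0=\bigl[\Sigma(M_2)-\zeta-wG\bigr]^{-1}.
\end{equation}
The $2\times2$ inverse $R_0$ is elementary. Its upper right entry is $c/(1+\eta)$, and
\begin{equation}
\|R_0\|^2=\frac{x+|\mu|^2}{(1+\eta)\,\Delta},\qquad
\eta(x)=\frac{x\,w^2\cos^22\beta}{(x+|\mu|^2)\,\Delta(x)}.
\end{equation}
We also have $\|G\|^2\le1/(x+|\mu|^2)$ and $\|R_B\|\le1/\sqrt x$. Together with Eq.~(\ref{eq:K}), this shows that for every $M_1$
\begin{equation}
\left|n-\frac{c}{1+\eta}\right|\le\frac{t^2}{2}\,\varphi(x),\qquad
\varphi=\frac{\gamma(x)}{\sqrt x},\qquad \gamma=1+\frac{2w^2}{\Delta}.
\label{eq:nc}
\end{equation}

The second step uses the chargino mass limit. With $\vartheta=\arg\omega$ and $\Lambda=6/5$, we claim that
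\begin{equation}
\cos\vartheta\ge\frac78,\qquad \frac{m_1^2}{\Lambda}\le|\omega|\le\Lambda m_2^2,\qquad \eta<0.06 .
\label{eq:three}
\end{equation}
Take units in which $m_1=1$, so that $w\le2/3$. Put $r=m_2$, $P=|M_2\mu|$ and $\epsilon=P+w-r$. The relations $r=|M_2\mu-w\sin2\beta|$ and $1+r^2=|M_2|^2+|\mu|^2+2w$ imply
\begin{equation}
P\ge r-\tfrac23,\qquad \epsilon\ge w(1-\sin2\beta),\qquad (r-1)^2=(|M_2|-|\mu|)^2+2\epsilon .
\label{eq:rel}
\end{equation}

The angle between $M_2\mu$ and $\det X$ is $|\vartheta|$. The law of cosines gives
\[
2Pr(1-\cos\vartheta)=w^2\sin^22\beta-(w-\epsilon)^2\le\min(2w\epsilon,\,w^2).
\]
For $r\le2$ the first entry gives $1-\cos\vartheta\le(r-1)^2/[3r(r-\frac23)]\le\frac18$. For $r\ge2$ the second gives $1-\cos\vartheta\le\frac1{12}$. This proves the first claim.

Let $q\ge1$ be the ratio of the larger of $|M_2|$ and $|\mu|$ to the smaller. By Eq.~(\ref{eq:rel}),
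\[
\frac{(q-1)^2}{q}\le\frac{(r-1)^2}{r-\frac23}<\frac{(\Lambda r-1)^2}{\Lambda r}.
\]
On clearing denominators, the last inequality becomes $18v^3-18v^2+15v+1>0$ with $v=r-1\ge0$, which is true. Thus $q\le\Lambda r$. Since $|\omega|=r|\mu/M_2|$, the second claim follows.

For the third, put $\xi=w\cos^22\beta\le2/3$. Equation (\ref{eq:rel}) gives $\xi\le2w(1-\sin2\beta)\le(r-1)^2$. The diagonal entries of $X^\dagger X$ and $XX^\dagger$ give $|\mu|^2+w\ge1$, so $|\mu|\ge1/\sqrt3$. Therefore
\[
\eta\le\frac{w}{(1+|\mu|)^2}\,\frac{\xi}{r^2}\le\frac{w}{(1+|\mu|)^2}\,\frac{\xi}{(1+\sqrt\xi)^2}<0.055 .
\]

The third step completes a square. Define $f(x)=|M_2|(x+|\omega|)/\Delta(x)$. Then $|c|\le f$ and $\Re[c(x)c(y)^*]\ge f(x)f(y)\cos\vartheta$. For $x\le y$ we also have
\begin{equation}
\frac1\Lambda\le\rho\equiv\frac{f(x)}{f(y)}\le\Lambda\,\frac yx .
\label{eq:rho}
\end{equation}
If $m_1^2\le|\omega|\le m_2^2$, this holds with $\Lambda$ replaced by 1, because $f$ is a non-negative combination of $1/(x+m_1^2)$ and $1/(x+m_2^2)$. Otherwise we move $|\omega|$ to the nearer end point. By Eq.~(\ref{eq:three}) this changes $\rho$ by at most a factor $\Lambda$.

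The measure in Eq.~(\ref{eq:dx}) is symmetric in $x$ and $y$, so we may symmetrize the integrand. Put $\chi=(7/8)/1.06$. By Eqs.~(\ref{eq:nc}) and (\ref{eq:three}), the symmetrized numerator is at least
\begin{equation}
\chi\rho\,f(y)^2-\frac{t^2}{4}\bigl[\varphi(x)+\rho\,\varphi(y)\bigr]f(y)
\ \ge\ -\frac{t^4}{64\chi}\left[\frac{\varphi(x)}{\sqrt\rho}+\sqrt\rho\,\varphi(y)\right]^2 .
\label{eq:cs}
\end{equation}
The last bracket is convex in $\ln\rho$, so its maximum is at an end point of Eq.~(\ref{eq:rho}). At $\rho=1/\Lambda$ it is at most $\sqrt\Lambda\,[\varphi(x)+\varphi(y)]$. At $\rho=\Lambda y/x$ it is at most $\sqrt\Lambda\,[\gamma(x)/\sqrt y+\gamma(y)/\sqrt x\,]$, which is no larger because $\gamma$ is decreasing. Its square is thus at most $2\Lambda[\varphi(x)^2+\varphi(y)^2]$. Integration with Eq.~(\ref{eq:y}) gives
\begin{equation}
d_\times\ge-C\int_0^\infty dx\,\frac{\gamma^2}{\Pi},\qquad C=\frac{\Lambda t^4}{16\chi}<0.00818 .
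\end{equation}

Assumption (c) gives $w^2/\Delta\le4/9$, and so $\gamma^2\le1+\frac{52}{9}w^2/\Delta$. Moreover
\[
(x+m_L^2)(x+m_2^2)\ge(m_L^2+m_2^2)(x+x_0),\qquad x_0=\frac{m_L^2m_2^2}{m_L^2+m_2^2}>0.549\,w .
\]
The geometric mean $x_1$ of $m_L^2$, $m_1^2$ and $x_0$ exceeds $0.893\,w$, and $(x+m_L^2)(x+m_1^2)(x+x_0)\ge(x+x_1)^3$. With Eq.~(\ref{eq:Pi}) we find
\[
\int_0^\infty\frac{dx}{\Pi}\le\frac1{m_L^2},\qquad
w^2\int_0^\infty\frac{dx}{\Pi\,\Delta}\le\frac{w^2}{2x_1^2\,(m_L^2+m_2^2)}<\frac{0.63}{m_L^2+m_2^2}.
\]
The crossed channel therefore satisfies
\begin{equation}
d_\times\ge-\frac{0.00818}{m_L^2}-\frac{0.030}{m_L^2+m_2^2}.
\label{eq:dxfinal}
\end{equation}

\paragraph{The total correction.}
Each negative term in Eq.~(\ref{eq:dxfinal}) is smaller than the corresponding positive term in Eq.~(\ref{eq:dL}). Since $(\sqrt3-1)/60>0.01220$, we obtain
\begin{equation}
d_L+d_\times\ge\frac1{250\,m_L^2}.
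\end{equation}
Adding Eqs.~(\ref{eq:QT}) and (\ref{eq:dchi}) proves Eq.~(\ref{eq:main}). Minimizing its last two terms over $m_L$ gives a bound with no sfermion parameter at all,
\begin{equation}
D\ \ge\ \frac{\kappa\,d_0}{361}.
\label{eq:univ}
\end{equation}

An example shows how large the non-oblique terms can be. Take $t=0$, decoupled higgsinos and $M_2=m_L=m\gg m_W$. The squared amplitude in Eq.~(\ref{eq:square}) is
\[
\tfrac12Q_x^2(x+m^2)^2+\tfrac12Q_y^2(y+m^2)^2+m^2s\,Q_xQ_y,\qquad Q_x=\frac2s-\frac1{x+m^2}.
\]
The integrals are elementary in the variables $s$ and $(x+m^2)/s$. Listing oblique, vertex and box parts in that order, we find
\[
m^2d_\chi=\tfrac4{15}-\tfrac12+\tfrac14=\tfrac1{60},\qquad
m^2d_L=\tfrac1{30}+\tfrac1{24},\qquad m^2d_\times=\tfrac1{12}.
\]
The wino vertex correction is thus almost twice the wino oblique term, with the opposite sign. As a check on the sum rule, the two box parts add up to $1/(3m^2)$. This equals the Feynman integral for the zero-momentum box, $\frac12\int dk^2\,k^2(k^2+2m^2)/(k^2+m^2)^4$.

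The chargino term in Eq.~(\ref{eq:main}) becomes exact as $m_L\to\infty$. The squark and stau terms are exact for heavy degenerate doublets. The constant $1/250$ is within a factor of about four of the best possible one. To see this, take $M_1=0$, $|M_2|,|\mu|\to\infty$ and $m_L\gg m_W$. Then Eq.~(\ref{eq:AL}) gives $d_L=(\frac1{30}-\frac{t^2}{18})/m_L^2$, which is $1/(60m_L^2)$ at $t^2=0.3$, while $d_\chi$ and $d_\times$ vanish. The same limit shows that the inequality would fail for $t^2>3/5$. It depends on the measured weak mixing angle and is not a consequence of unitarity alone.

For a pure wino of 100~GeV, Eq.~(\ref{eq:k1}) gives $d_0\ge4/(15m_1^2)$. With $m_L=1$~TeV, as in the best-fit spectrum of Ref.~\cite{Cho}, Eq.~(\ref{eq:main}) then gives $D>2.7\times10^{-4}$ for any squark and stau parameters.

\section{Summary}

We have bounded the complete one-loop superpartner correction to $\Gamma(W\to l\nu)/(G_Fm_W^3)$. The negative propagator effect of a light chargino was isolated in Refs.~\cite{Cho,CH} by decoupling the sfermions. In the charged current this condition is unnecessary. Under assumptions (a)--(c) the total correction lowers the width for all masses, mixings and phases, and its size is bounded from below by Eqs.~(\ref{eq:main}), (\ref{eq:d0}) and (\ref{eq:univ}). A leptonic $W$ width above the Standard Model value could not be explained by superpartner loops anywhere in this parameter space.

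We have not repeated the global fit, and the inequality does not determine the signs of $S_Z$ and $T_Z$. The $W$ width is now known at the per cent level, far above the shifts quoted here. A test requires a precision of a few parts in $10^4$, comparable to that projected for the total width at a future $WW$ threshold run~\cite{Azzurri}. The constant in Eq.~(\ref{eq:univ}) is far from optimal, and we have not treated non-degenerate selectrons and smuons.

\begin{thebibliography}{99}
\bibitem{Cho} G.-C. Cho, ``Supersymmetry versus precision experiments revisited,'' hep-ph/0009022.
\bibitem{CH} G.-C. Cho and K. Hagiwara, Nucl. Phys. {\bf B574} (2000) 623.
\bibitem{MTW} S.~P. Martin, K. Tobe and J.~D. Wells, hep-ph/0412424.
\bibitem{MSS} G. Marandella, C. Schappacher and A. Strumia, Nucl. Phys. {\bf B715} (2005) 173.
\bibitem{CHMN} G.-C. Cho, K. Hagiwara, Y. Matsumoto and D. Nomura, arXiv:1104.1769.
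\bibitem{future} S. Knapen, K. Langhoff and Z. Ligeti, arXiv:2407.13815; A. Greljo, B.~A. Stefanek and A. Valenti, arXiv:2507.03073; K. Hamaguchi, N. Nagata and G. Osaki, arXiv:2606.31013.
\bibitem{Kraml} S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.
\bibitem{MBL} I. Maksymyk, C.~P. Burgess and D. London, hep-ph/9306267.
\bibitem{RWT} J.~L. Rosner, M.~P. Worah and T. Takeuchi, hep-ph/9309307.
\bibitem{CCMS} G. Cacciapaglia, C. Cs\'aki, G. Marandella and A. Strumia, hep-ph/0604111.
\bibitem{BDKM} S. Brensing, S. Dittmaier, M. Kr\"amer and A. M\"uck, arXiv:0710.3309.
\bibitem{DOZ} A.~D. Dolgov, L.~B. Okun and V.~I. Zakharov, Nucl. Phys. {\bf B37} (1972) 493.
\bibitem{sumrules} J. Gu and L.-T. Wang, arXiv:2008.07551; G.~N. Remmen and N.~L. Rodd, arXiv:2010.04723; A. Azatov, D. Ghosh and A.~H. Singh, arXiv:2112.02302; ``Signs of perturbative new physics,'' arXiv:2612.06402.
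\bibitem{Azzurri} P. Azzurri, arXiv:2107.04444.
\end{thebibliography}

\end{document}
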